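\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,9in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathsf{R}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\A}{\mathbf{a}}

\begin{document}

\title[Propagation for Leibenson's equation on manifolds]{Leibenson's equation on Riemannian manifolds:\\[6pt] sharp propagation rates\\[6pt] and loss of compact support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the spreading of the support of nonnegative solutions to $u_t=\Delta_p u^q$ on complete Riemannian manifolds, in the whole slow diffusion range $q(p-1)>1$. Our basic bound involves only the mass of the datum and the Faber--Krahn profile of a ball, on which no structural condition is imposed. It yields the sharp propagation rate under nonnegative Ricci curvature, which the work of Grigor'yan and S\"urig had reached for a restricted set of exponents. It also yields the sharp logarithmic rate under pinched negative curvature.

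We then show that, on a complete manifold, the support may reach infinity in finite time. A bound $\mathrm{Ric}\ge -Q(1+r)^{2\alpha}$ rules this out if and only if $\alpha\le\max\{p-1,1/(p-1)\}$.

For the porous medium equation we also locate the support on an arbitrary complete manifold, between the supports of two solutions of a sublinear elliptic equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with Leibenson's equation
\begin{equation}\label{eq}
\begin{cases}
u_t=\Delta_p u^q & \text{in } M\times\mathbb{R}^+\,,\\
u(\cdot,0)=u_0 & \text{in } M\,,
\end{cases}
\end{equation}
where $\Delta_p f=\operatorname{div}(|\nabla f|^{p-2}\nabla f)$, and $M$ is a connected, complete, noncompact Riemannian manifold of dimension $n\ge2$ with volume measure $\mu$. The datum $u_0$ is nonnegative, nontrivial, bounded and compactly supported. The exponents $p>1$ and $q>0$ lie in the \emph{slow diffusion} range
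\[
\delta:=q(p-1)-1>0\,.
\]
The case $p=2$ is the porous medium equation (PME), and $q=1$ is the $p$-Laplacian flow. In $\mathbb{R}^n$ the support of the Barenblatt solution of mass $\m$ has radius
\begin{equation}\label{bar}
\R(t)= c\,(\m^\delta t)^{\frac1{p+n\delta}}\,.
\end{equation}

Finite propagation on manifolds was proved by Dekkers \cite{D} for $q=1$, and by Grigor'yan and S\"urig \cite{GS1} for all $\delta>0$. The latter result says that, if $u_0$ vanishes in a ball $B$ of radius $R$, then any bounded subsolution vanishes in the concentric ball of radius $R/2$ up to the time
\begin{equation}\label{sigma}
c\,R^p\,\mu(B)^{\delta/\sigma}\,\|u_0\|_{L^\sigma(M)}^{-\delta}\,.
\end{equation}
Here $c$ depends on a normalized Sobolev constant of $B$, and $\sigma$ must be large enough. If $\mathrm{Ric}\ge0$ and the volume growth is Euclidean, \eqref{sigma} gives $\R(t)\lesssim t^{1/(p+n\delta/\sigma)}$, which agrees with \eqref{bar} only for $\sigma=1$. That value was reached in \cite{GS2} when $p>2$ and $1/(p-1)<q\le1$. More recently S\"urig \cite[Theorem 6.1]{S} enlarged the admissible range, under the condition $\sigma>\delta$. The remaining exponents, which include the PME with $q>2$, were left open.

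A second question arises from \cite{GS1}. On a general complete manifold, the support is shown there to stay bounded on some time interval $[0,T)$, and it was left open whether one can always take $T=+\infty$.

Sharp rates are also known under global assumptions of other kinds. Andreucci and Tedeev \cite{AT1,AT2} obtained them by energy methods for doubly nonlinear equations, on unbounded domains and on manifolds with isoperimetric behaviour of power type. For the PME in negative curvature, barriers lead to the rate $\log t$ on the hyperbolic space \cite{V}, and to powers of $\log t$ on classes of Cartan--Hadamard manifolds \cite{GMV}.

\medskip
\noindent{\bf Main results for Leibenson's equation.} We answer both questions, for all $p$ and $q$ with $\delta>0$.

\noindent$\bullet$ Estimate \eqref{sigma} always holds with $\sigma=1$. This is a particular case of a bound valid in every geometry. Let $\Lambda(v)$ be the least first Dirichlet eigenvalue of $\Delta_p$ among subsets of volume at most $v$ of the region to be crossed. Then the distance covered by the support in time $t$ does not exceed
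\begin{equation}\label{law}
C\,\inf_{v>0}\left\{\int_0^v\frac{ds}{s\,\Lambda(s)^{1/p}}+t^{\frac1p}\Big(\frac{\m}{v}\Big)^{\frac\delta p}\right\},
\end{equation}
where $C$ depends only on $p$ and $q$, see Theorem \ref{thm-loc}. No doubling or regularity of $\Lambda$ is required. Both the polynomial and the logarithmic regimes follow, and Theorem \ref{thm-rate} gives matching lower bounds.

\noindent$\bullet$ The answer to the second question is negative. We determine the exact power growth of the negative part of the Ricci curvature beyond which the support can reach infinity in finite time, see Theorem \ref{thm-esc}. For $p=2$ the critical growth is quadratic, as it is for the Feller property of the heat semigroup \cite{Az,H}. For every $p\neq2$ it is faster than quadratic, with different formulas on the two sides of $p=2$. The disappearance of interfaces was previously known for equations with a rapidly decaying density in front of $u_t$, see \cite{KK,T,AT2}.

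These results are stated in Section \ref{sec-st} and proved in Section \ref{sec-pr}.

\medskip
\noindent{\bf A further result for the porous medium equation.} When $p=2$, the shape of the support can be described with no geometric hypothesis. Up to changing $t$ by factors that depend only on $q$, it is the support of the solution to
\[
-\Delta W+(W/t)^{1/q}=u_0\quad\text{in } M\,.
\]
As a consequence, on any complete manifold without the Feller property, every nontrivial solution loses its compact support in finite time. This is the subject of Section \ref{sec-pme}.

\section{Preliminaries and statements of the results}\label{sec-st}

We fix $o\in M$ and write $r(x)=\operatorname{d}(x,o)$ and $V(R)=\mu(B_R(o))$. We set $\m=\|u_0\|_{L^1(M)}$ and choose $R_0$ such that $\operatorname{supp}u_0\subset B_{R_0}(o)$. We also abbreviate $\A(X)=|X|^{p-2}X$.

\noindent$\bullet$ The \emph{Faber--Krahn profile} of an open set $\Omega\subset M$ is the nonincreasing function
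\[
\Lambda_\Omega(v)=\inf\frac{\int_M|\nabla f|^p\,d\mu}{\int_M f^p\,d\mu}\,,\qquad v>0\,.
\]
The infimum runs over the nonnegative, nontrivial $f\in W^{1,p}(M)$ with compact support in $\Omega$ and $\mu(\{f>0\})\le v$. We associate with it the length
\begin{equation}\label{rho}
\rho_\Omega(v)=\int_0^v\frac{ds}{s\,\Lambda_\Omega(s)^{1/p}}\,.
\end{equation}
In $\mathbb{R}^n$ and in $\mathbb{H}^n$ this is comparable to the radius of a ball of volume $v$.

\noindent$\bullet$ A ball $B$ of radius $R$ satisfies the \emph{relative Faber--Krahn inequality}, with constants $a,\nu>0$, if
\begin{equation}\label{rfk}
\Lambda_B(v)\ge\frac{a}{R^p}\Big(\frac{\mu(B)}{v}\Big)^\nu\qquad\forall v\in(0,\mu(B)]\,.
\end{equation}
If $M$ has nonnegative Ricci curvature, or is bi-Lipschitz equivalent to such a manifold, then $\mu$ is doubling and \eqref{rfk} holds in all balls with the same constants, see \cite{G,SC}.

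\subsection{Statements of the main results}

\begin{den}\label{def}
A nonnegative function $u\in L^\infty(M\times\mathbb{R}^+)\cap C([0,+\infty);L^1_{\rm loc}(M))$ is a \emph{subsolution} of \eqref{eq} if $u(0)=u_0$, if $u^q\in L^p((0,T);W^{1,p}(M))$ for all $T>0$, and if
\begin{equation}\label{weak}
\int_M\big(u(t_2)-u(t_1)\big)\,\varphi\,d\mu+\int_{t_1}^{t_2}\!\!\int_M\langle\A(\nabla u^q),\nabla\varphi\rangle\,d\mu\,dt\le0
\end{equation}
for all $0\le t_1<t_2$ and all nonnegative, compactly supported $\varphi\in W^{1,p}(M)$. It is a \emph{solution} if equality always holds.
\end{den}

For the existence of solutions we refer to \cite{S}. Uniqueness plays no role below. We measure the size of the support by
\[
\R(t)=\inf\big\{R>0:\ u(s)=0\ \text{a.e. in } M\setminus B_R(o)\ \text{ for all } s\in[0,t]\big\}\in(0,+\infty]\,.
\]

\begin{thm}[Local estimate]\label{thm-loc}
There exists $C_*=C_*(p,q)$ with the following property. Let $u$ be a subsolution of \eqref{eq}, and let $u_0=0$ in a ball $B=B_R(x_0)$. If $t,v>0$ satisfy
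\begin{equation}\label{cond}
R\ge C_*\left[\rho_B(v)+t^{\frac1p}\Big(\frac{\m}{v}\Big)^{\frac\delta p}\right],
\end{equation}
then $u=0$ in $B_{R/2}(x_0)\times[0,t]$. In particular, if $B$ satisfies \eqref{rfk}, this conclusion holds for
\begin{equation}\label{t0}
t=c\,R^p\,\mu(B)^\delta\,\m^{-\delta}\,,\qquad c=c(p,q,a,\nu)>0\,.
\end{equation}
\end{thm}

\begin{thm}[Sharp rates]\label{thm-rate}
Let $u$ be a subsolution of \eqref{eq}. The constants $c,C>0$ below are independent of $u$, $u_0$ and $t$.

\noindent(i) Assume that $\mu$ is doubling and that \eqref{rfk} holds in all balls with the same constants. Define $\phi(t)$ by $\phi(t)^p\,V(\phi(t))^\delta=\m^\delta t$. Then
\[
\R(t)\le 2R_0+C\phi(t)\qquad\forall t>0\,.
\]
If $u$ is a solution, then also $\R(t)\ge c\,\phi(t)$ for all $t>0$.

\noindent(ii) Assume that $\Lambda_M\ge\Lambda$ for a positive nonincreasing function $\Lambda$, and that the function $\rho$ associated with $\Lambda$ as in \eqref{rho} is finite. Define $v(t)$ by $\rho(v(t))^p\,v(t)^\delta=\m^\delta t$. Then
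\[
\R(t)\le R_0+2C_*\,\rho(v(t))\qquad\forall t>0\,.
\]
If $u$ is a solution and, for some $D>0$,
\begin{equation}\label{match}
\rho(2v)\le D\rho(v)\quad\text{and}\quad\rho(V(R))\le DR\qquad\forall v,R>0\,,
\end{equation}
then also $\R(t)\ge c\,\rho(v(t))$ for all $t>0$.
\end{thm}

\begin{oss}\rm
If $\mathrm{Ric}\ge0$ and $V(R)\asymp R^d$ for large $R$, part (i) gives $\R(t)\asymp t^{1/(p+d\delta)}$ for solutions at large times.

On a Cartan--Hadamard manifold one can take $\Lambda(v)=c\,v^{-p/n}$ by \cite{HS}, so the support never spreads at a faster rate than \eqref{bar}. If the sectional curvature is at most $-1$, then $\Delta r\ge n-1$ and one can take $\Lambda(v)=c\max\{v^{-p/n},1\}$. Hence $\R(t)\lesssim\log t$, with no lower curvature bound. If the Ricci curvature is also bounded below, then \eqref{match} holds and $\R(t)\asymp\log t$.

In the same way, a profile of order $(\log v)^{-bp}$ at infinity gives $\R(t)\lesssim(\log t)^{1+b}$.
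\end{oss}

We now ask whether $\R(t)$ is finite at all. Set
\[
\alpha_*=\max\Big\{p-1\,,\ \frac1{p-1}\Big\}\,.
\]

\begin{thm}[Loss of compact support]\label{thm-esc}
(i) Suppose that
\begin{equation}\label{ric}
\mathrm{Ric}(x)\ge-Q\,(1+r(x))^{2\alpha}\qquad\forall x\in M
\end{equation}
for some $Q>0$ and $\alpha\le\alpha_*$. Then every subsolution of \eqref{eq} satisfies $\R(t)<+\infty$ for all $t>0$.

\noindent(ii) For every $\alpha>\alpha_*$ there are a complete, rotationally symmetric metric on $\mathbb{R}^n$ satisfying \eqref{ric} for some $Q>0$, and a ball $B$, with the following property. Every solution of \eqref{eq} whose datum is bounded away from zero in $B$ satisfies $\R(T)=+\infty$ for some $T<+\infty$.
\end{thm}

\section{Proofs of the results}\label{sec-pr}

Throughout this section we write
\[
w=u^q\,,\qquad\lambda=1+2q\,,\qquad\kappa=\lambda+\delta=q(p+1)\,,\qquad\gamma=\frac{p-1}{\delta}\,,
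\]
and we omit $d\mu$ and $dt$ from integrals. We first collect three lemmas. They adapt to our setting the chain rule of Alt and Luckhaus \cite{AL} and the $L^1$ comparison technique, for which see Otto \cite{O}.

\begin{lem}\label{lem-chain}
Let $\theta\in C^1(\mathbb{R})$ be nondecreasing, with $\theta=0$ on $(-\infty,0]$, and set $\Theta(s,\zeta)=\int_0^s\theta(\sigma^q-\zeta)\,d\sigma$. Let $\eta\ge0$ be Lipschitz and compactly supported, and let $Z\ge0$ be Lipschitz on a neighbourhood of $\operatorname{supp}\eta$ times $[t_1,t_2]$. Then every subsolution satisfies
\begin{equation}\label{chain}
\Big[\int_M\Theta(u,Z)\,\eta\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_M\big\langle\A(\nabla w),\nabla\big(\theta(w-Z)\,\eta\big)\big\rangle\le\int_{t_1}^{t_2}\!\!\int_M\partial_\zeta\Theta(u,Z)\,Z_t\,\eta\,.
\end{equation}
\end{lem}

\begin{proof}
Since $\Theta$ is convex in its first variable,
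\begin{align*}
\Theta(u(t),Z(t))-\Theta(u(t-h),Z(t-h))\le{}&\big(u(t)-u(t-h)\big)\,\theta(w(t)-Z(t))\\
&+\Theta(u(t-h),Z(t))-\Theta(u(t-h),Z(t-h))\,.
\end{align*}
Multiply by $\eta/h$ and integrate over $M\times(t_1+h,t_2)$. For a.e.\ $t$, estimate the first term on the right by \eqref{weak} on $[t-h,t]$, with $\varphi=\theta(w(t)-Z(t))\,\eta$.

Now let $h\to0$. The left-hand side converges by the time continuity of $u$. The time averages of $\A(\nabla w)$ converge in $L^{p/(p-1)}$. The last difference quotient converges by dominated convergence, after the shift $t\mapsto t+h$.
\end{proof}

We fix a function $\theta_1$ as in the lemma with $\theta_1=1$ on $[1,+\infty)$. We put $\theta_\varepsilon(y)=\theta_1(y/\varepsilon)$ and denote by $\Theta_\varepsilon$ the corresponding function $\Theta$.

\begin{lem}\label{lem-mass}
Let $u$ be a subsolution and let $\chi:M\to[0,1]$ be Lipschitz. If $u=0$ a.e.\ in $\{\nabla\chi\neq0\}\times(t_1,t_2)$, then $\int_Mu(t_2)\chi\le\int_Mu(t_1)\chi$. In particular, $\|u(t)\|_{L^1(M)}\le\m$ for all $t$.
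\end{lem}

\begin{proof}
Use \eqref{chain} with $Z=0$, $\theta=\theta_\varepsilon$ and $\eta=\chi\,(1-r/R)_+$. The term containing $\theta_\varepsilon'$ is nonnegative, and the term containing $\nabla\chi$ vanishes. The remaining one is bounded by $C(\varepsilon R)^{-1}\iint|\nabla w|^{p-1}w$, and this integral is finite. Let $R\to+\infty$ and then $\varepsilon\to0$.
\end{proof}

We call $U\ge0$ an \emph{upper barrier} in $\Omega\times[t_1,t_2]$ if $U^q$ is locally Lipschitz and $U_t$ is locally integrable there, and for a.e.\ $t$
\begin{equation}\label{barrier}
\int_M\big(U_t\,\varphi+\langle\A(\nabla U^q),\nabla\varphi\rangle\big)\ge0
\end{equation}
for all bounded, nonnegative $\varphi\in W^{1,p}(M)$ with compact support in $\Omega$. \emph{Lower barriers} are defined by the opposite inequality.

\begin{lem}\label{lem-comp}
Let $\eta\ge0$ be Lipschitz with compact support in $\Omega$. Let $u$ be a subsolution and $U$ an upper barrier in $\Omega\times[t_1,t_2]$. If $u\le U$ in $\Omega\times\{t_1\}$ and in $\{\nabla\eta\ne0\}\times(t_1,t_2)$, then $u\le U$ in $\{\eta>0\}\times[t_1,t_2]$. The same holds with all inequalities reversed if $u$ is a solution and $U$ is a lower barrier.
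\end{lem}

\begin{proof}
Let $Z=U^q$ and $b(\zeta)=\zeta^{1/q}$. Combine \eqref{chain} with \eqref{barrier} for $\varphi=\theta_\varepsilon(w-Z)\eta$. The terms containing $\nabla\eta$ vanish and $\A$ is monotone, so for $t\in[t_1,t_2]$
\begin{equation}\label{comp}
\int_M\Theta_\varepsilon(u(t),Z(t))\,\eta\le\int_{t_1}^{t}\!\int_M\big(\partial_\zeta\Theta_\varepsilon(u,Z)\,Z_t+U_t\,\theta_\varepsilon(w-Z)\big)\,\eta\,.
\end{equation}
For $\zeta>0$ we have $\partial_\zeta\Theta_\varepsilon(s,\zeta)\to-b'(\zeta)\mathbf 1_{\{s^q>\zeta\}}$ as $\varepsilon\to0$. Moreover $b$ is either concave or locally Lipschitz, so for bounded $\zeta$ and $\varepsilon\le1$
\[
|\partial_\zeta\Theta_\varepsilon(s,\zeta)|\le C\,\frac{b(\zeta+\varepsilon)-b(\zeta)}{\varepsilon}\le C\,(1+b'(\zeta))\,.
\]
On $\{Z>0\}$ we have $U_t=b'(Z)Z_t$, while $U_t=Z_t=0$ a.e.\ on $\{Z=0\}$. By dominated convergence the right-hand side of \eqref{comp} tends to zero. The left-hand side tends to $\int_M(u-U)_+(t)\,\eta$, and the first claim follows.

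For lower barriers, repeat this proof and that of Lemma \ref{lem-chain} with the test function $\theta_\varepsilon(Z-w)\eta$, replacing $\Theta_\varepsilon$ by $\int_s^{\infty}\theta_\varepsilon(\zeta-\sigma^q)\,d\sigma$. This function is again convex in $s$. Its $\zeta$-derivative tends to $b'(\zeta)\mathbf 1_{\{s^q<\zeta\}}$ and is bounded by $C\varepsilon^{-1}\big(b(\zeta)-b((\zeta-\varepsilon)_+)\big)\le C(1+b'(\zeta))$.
\end{proof}

\subsection{The local estimate}

As in the energy method of Andreucci and Tedeev \cite{AT1,AT2}, we interpolate twice: first against the mass, then against the energy itself. However, we do not pass through a multiplicative Gagliardo--Nirenberg inequality, which would require a profile of power type. We keep the volume as a free parameter, and at each step we adapt the width of the cut-off to the profile at that volume.

\begin{proof}[Proof of Theorem \ref{thm-loc}]
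All balls are centred at $x_0$, constants depend only on $p$ and $q$, and $\Lambda=\Lambda_B$. Set
\[
J(s)=\int_0^t\!\int_{B_s}u^\kappa<+\infty\,,\qquad0<s\le R\,.
\]

\noindent$\bullet$ \emph{The recursive inequality.} We claim that, for all $0<L<s\le R$ and $z>0$,
\begin{equation}\label{rec}
J(s-L)\le\frac{C_0\,J(s)}{L^p\Lambda(z)}+C_0\,t\,z\,\min\left\{\Big(\frac\m z\Big)^\kappa,\ \Big(\frac{J(s)}{L^pz}\Big)^{\frac\kappa\lambda}\right\}.
\end{equation}
Let $\eta$ be a Lipschitz cut-off vanishing outside $B$. Apply \eqref{chain} with $Z=0$, $\theta(y)=y_+^2$ and $\eta^p$ in place of $\eta$, so that $\Theta=u^\lambda/\lambda$. Young's inequality gives
\[
p\,|\nabla w|^{p-1}w^2\eta^{p-1}|\nabla\eta|\le w\,|\nabla w|^p\eta^p+C\,w^{p+1}|\nabla\eta|^p\,.
\]
Since $w^{p+1}=u^\kappa$ and $u_0\eta=0$, we obtain
\begin{equation}\label{cacc}
\sup_{[0,t]}\int_Mu^\lambda\eta^p+\int_0^t\!\int_M\big|\nabla(\eta\,u^{\kappa/p})\big|^p\le C\int_0^t\!\int_Mu^\kappa\,|\nabla\eta|^p\,.
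\end{equation}
A cut-off between $B_{s-L/2}$ and $B_s$ shows that
\begin{equation}\label{suplam}
\sup_{[0,t]}\int_{B_{s-L/2}}u^\lambda\le CL^{-p}J(s)\,.
\end{equation}

Now let $\eta$ be a cut-off between $B_{s-L}$ and $B_{s-L/2}$, and at a fixed time put $f=\eta\,u^{\kappa/p}$. We use the truncation by which Nash inequalities are derived from Faber--Krahn inequalities, see \cite{G}. Let $\sigma\in\{1,\lambda\}$, let $N>0$ be an upper bound for $\int_{B_{s-L/2}}u^\sigma$, and put $k=(N/z)^{\kappa/(p\sigma)}$. Chebyshev's inequality gives $\mu(\{f>k\})\le z$. Splitting $M$ into $\{f>2k\}$ and $\{f\le2k\}$, we find
\[
\int_Mf^p\le2^p\!\int_M(f-k)_+^p+(2k)^{p-\frac{p\sigma}\kappa}\!\int_Mf^{\frac{p\sigma}{\kappa}}\le\frac{2^p}{\Lambda(z)}\int_M|\nabla f|^p+2^p\,z\Big(\frac Nz\Big)^{\frac\kappa\sigma}.
\]
Integrate in time and use \eqref{cacc}. For $\sigma=1$ take $N=\m$, by Lemma \ref{lem-mass}. For $\sigma=\lambda$ take $N$ from \eqref{suplam}. This proves \eqref{rec}.

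We next fix the parameters. Let
\[
\omega=2^{-\kappa-p\kappa/\delta}\,,\qquad K=(2C_0/\omega)^{1/p}\,,\qquad z_j=2^{-j}v\,,\qquad\ell_j=K\Lambda(z_j)^{-1/p}\quad(j\ge1)\,.
\]
If $z=z_j$ and $L\ge\ell_j$, the first term on the right of \eqref{rec} is at most $\frac\omega2J(s)$. Since $\Lambda$ is nonincreasing, $\sum_j\ell_j\le K\rho_B(v)/\log2$. By \eqref{cond}, this sum is at most $R/8$ as soon as $C_*\ge16K$.

\noindent$\bullet$ \emph{First iteration.} Let $r_j=R-\sum_{i\ge j}\ell_i$, so that $r_j=r_{j+1}-\ell_j$ and $r_1\ge7R/8$. Using the first entry of the minimum in \eqref{rec},
\[
J(r_j)\le\frac\omega2\,J(r_{j+1})+C_0\,2^{j(\kappa-1)}\,t\,v\Big(\frac\m v\Big)^\kappa\,.
\]
As $J$ is bounded and $\omega\le2^{-\kappa}$, iterating over all $j\ge1$ yields
\begin{equation}\label{J0}
J(r_1)\le J_0:=C\,t\,v\Big(\frac\m v\Big)^\kappa\,.
\end{equation}

\noindent$\bullet$ \emph{Second iteration.} Let $L_j=\ell_j+2^{-j-2}R$, $s_0=r_1$ and $s_j=s_{j-1}-L_j$. Then $s_j\ge R/2$ for all $j$. We show by induction that $J(s_j)\le\omega^jJ_0$. The case $j=0$ is \eqref{J0}. Using the second entry of the minimum and $\kappa=\lambda+\delta$,
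\[
J(s_j)\le\Big(\frac\omega2+E_j\Big)J(s_{j-1})\,,\qquad E_j=C_0\,t\,L_j^{-\frac{p\kappa}\lambda}\Big(\frac{J(s_{j-1})}{z_j}\Big)^{\frac\delta\lambda}.
\]
By the inductive hypothesis, the inequality $2^{1+p\kappa/\delta}\omega\le1$ and \eqref{cond},
\[
E_j\le C\,\big(2^{1+\frac{p\kappa}\delta}\omega\big)^{\frac{j\delta}\lambda}\,t\,R^{-\frac{p\kappa}\lambda}\Big(\frac{J_0}v\Big)^{\frac\delta\lambda}\le C\left[\frac t{R^p}\Big(\frac\m v\Big)^\delta\right]^{\frac\kappa\lambda}\le C\,C_*^{-\frac{p\kappa}\lambda}\,.
\]
We choose $C_*$ so large that the last quantity is at most $\omega/2$, which closes the induction. Therefore $J(R/2)=0$, as required.

Finally, assume \eqref{rfk} and take $v=\varepsilon\mu(B)$ with $\varepsilon\le1$. Then $\rho_B(v)\le\frac p\nu a^{-1/p}\varepsilon^{\nu/p}R$, and this is at most $R/(2C_*)$ for a suitable $\varepsilon=\varepsilon(p,q,a,\nu)$. Hence \eqref{cond} holds at the time \eqref{t0} with $c=\varepsilon^\delta(2C_*)^{-p}$.
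\end{proof}

\subsection{Upper and lower bounds for the propagation rate}

The lower bounds come from the fact that a solution confined to a bounded set decays at a universal rate, while its mass is conserved.

\begin{lem}\label{lem-low}
Let $u$ be a solution with $\R(t)<+\infty$. Set $\Omega=B_{2\R(t)}(o)$ and $S=\mu(\Omega)$. Then
\[
\m^\delta\,t\,\Lambda_\Omega(S)\le C(p,q)\,S^\delta\,.
\]
\end{lem}

\begin{proof}
Take a cut-off equal to $1$ on $\Omega$. Used in \eqref{weak}, it shows that the mass equals $\m$ on $[0,t]$. Now use it in \eqref{chain}, with $Z=0$ and $\theta(y)=y_+^2$. By the definition of $\Lambda_\Omega$ and H\"older's inequality, the positive continuous function $Y=\int_Mu^\lambda$ satisfies
\[
Y(t_2)-Y(t_1)\le-c\int_{t_1}^{t_2}\!\!\int_M|\nabla u^{\kappa/p}|^p\le-c\,\Lambda_\Omega(S)\,S^{-\frac\delta\lambda}\int_{t_1}^{t_2}Y^{1+\frac\delta\lambda}
\]
for $0\le t_1<t_2\le t$. Hence $\Lambda_\Omega(S)\,t\,Y(t)^{\delta/\lambda}\le CS^{\delta/\lambda}$. It remains to observe that $\m\le Y(t)^{1/\lambda}S^{1-1/\lambda}$.
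\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
(i) Let $s=r(x_0)\ge2R_0$ and $B=B_{s/2}(x_0)$. Then $u_0=0$ in $B$, and $\mu(B)\ge cV(s)$ by doubling. By \eqref{t0}, $u$ vanishes near $x_0$ up to time $t$ whenever $\m^\delta t\le c\,s^pV(s)^\delta$. This holds if $s\ge C\phi(t)$, which proves the upper bound.

For a solution, Lemma \ref{lem-low}, \eqref{rfk} and doubling give $\m^\delta t\le C\,\R(t)^pV(\R(t))^\delta$. Hence $\phi(t)\le C\R(t)$.

(ii) Every ball satisfies $\rho_B\le\rho$. Thus \eqref{cond} holds with $v=v(t)$ and $R=2C_*\rho(v(t))$. Applying Theorem \ref{thm-loc} at every $x_0$ with $r(x_0)\ge R_0+R$ gives the upper bound.

For a solution, let $S=V(2\R(t))$. Since $\Lambda(S)^{-1/p}\le\rho(2S)/\log2$, Lemma \ref{lem-low} gives $\m^\delta t\le CS^\delta\rho(2S)^p$. It follows that $v(t)\le CS$. By \eqref{match}, we conclude that $\rho(v(t))\le C\rho(S)\le C\R(t)$.
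\end{proof}

\subsection{The curvature threshold for compact support}

Both barriers below rely on the identities
\begin{equation}\label{ids}
q(p-1)=1+\delta\,,\qquad q\gamma=1+\frac1\delta\,,\qquad(q\gamma-1)(p-1)=\gamma\,.
\end{equation}
We also use the invariance of the equation under $u\mapsto\sigma u(x,\sigma^\delta t)$, for $\sigma>0$.

\begin{lem}\label{lem-wait}
Let $u\le1$ be a subsolution, and let $k,L>0$ satisfy $kL\ge1$. Suppose that $\mathrm{Ric}\ge-(n-1)k^2$ and $u(t_0)=0$ in $B_{4L}(x_0)$. Then $u=0$ in $B_L(x_0)\times[t_0,t_0+\tau]$, where $\tau=c(n,p,q)\,L^{p-1}/k$.
\end{lem}

\begin{proof}
Let $d=\operatorname{d}(\cdot,x_0)$. In $B_{4L}(x_0)\times[t_0,t_0+\tau]$ set
\[
U=\xi_+^\gamma\,,\qquad\xi=\frac dL-2+\frac{t-t_0}\tau\le3\,.
\]
Then $U=0$ where $d\le L$, and $U\ge1$ where $d\ge3L$. By \eqref{ids}, $U^q$ is Lipschitz and
\[
\A(\nabla U^q)=(q\gamma)^{p-1}L^{1-p}\,U\,\nabla d\,.
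\]
The function $U_t=\frac L\tau|\nabla U|$ is integrable, so $U(t)\in W^{1,1}$ for a.e.\ $t$. By Laplacian comparison, $\Delta d\le(n-1)(k+1/d)\le2(n-1)k$ in the sense of distributions in $\{L<d<4L\}$. Therefore, weakly,
\[
\Delta_pU^q\le CL^{1-p}\big(L^{-1}\xi^{\gamma-1}+k\,\xi^\gamma\big)\mathbf 1_{\{\xi>0\}}\le C\,k\,L^{1-p}\,\tau\,U_t\,.
\]
So $U$ is an upper barrier if $c$ is small. Apply Lemma \ref{lem-comp} with a cut-off equal to $1$ on $B_{3L}(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-esc} (i)]
We may assume that $\alpha=\alpha_*$ and, by scaling, that $u\le1$. Suppose that $\R(t_0)\le s$ for some $s\ge1$. By \eqref{ric}, we have $\mathrm{Ric}\ge-(n-1)k^2$ in $B_{9s}(o)$ with $k=Ks^\alpha$, where $K\ge1$ does not depend on $s$. Choose
\[
L(s)=s\quad\text{if } p\ge2\,,\qquad L(s)=s^{-\alpha}\quad\text{if } p<2\,.
\]
In both cases $L\le s$, $kL\ge1$ and $L^{p-1}s^{-\alpha}=L/s$.

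Apply Lemma \ref{lem-wait} at all points $x_0$ with $r(x_0)=s+4L$. The balls $B_L(x_0)$ cover the annulus $\{s+4L\le r<s+5L\}$, so $u$ vanishes there up to the time $t_0+cL/s$. By Lemma \ref{lem-mass}, it vanishes beyond the annulus as well. Thus
\[
\R\big(t_0+c\,L(s)/s\big)\le s+4L(s)\,.
\]
Define $s_0=\max\{R_0,1\}$ and $s_{j+1}=s_j+4L(s_j)$. Then $s_j\to+\infty$, and
\[
\sum_j\frac{L(s_j)}{s_j}\ge\frac14\sum_j\log\frac{s_{j+1}}{s_j}=+\infty\,.
\]
Hence every finite time is reached after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-esc} (ii)]
Consider the metric $dr^2+\psi(r)^2g_{\mathbb{S}^{n-1}}$. Here $\psi$ is smooth and positive on $(0,+\infty)$, with $\psi(r)=r$ near $0$ and
\[
\psi(r)^{n-1}=e^{-r^{1+\alpha}}\qquad\forall r\ge1\,.
\]
This metric is complete. Its radial and tangential sectional curvatures are $-\psi''/\psi$ and $(1-\psi'^2)/\psi^2$, so \eqref{ric} holds. Moreover, $\Delta r=-(1+\alpha)r^\alpha$ for $r\ge1$.

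Put $\beta=p\alpha/(1+\alpha)$. The assumption $\alpha>\alpha_*$ is equivalent to $\beta-1>(p-2)_+$. We can therefore fix $A_1$ and $A_2$ such that
\begin{equation}\label{AB}
(p-2)_+<A_1\delta<A_2\delta<\beta-1\,.
\end{equation}

\noindent$\bullet$ \emph{The profile.} For $\xi>0$ let
\[
F(\xi)=\xi^\gamma(1+\xi)^{A_1-\gamma}\,,\qquad y(\xi)=\big[(F^q)'(\xi)\big]^{p-1}\,,
\]
and extend both functions by zero to $\xi\le0$. By \eqref{ids},
\[
\frac{F'}F=\frac{\gamma+A_1\xi}{\xi(1+\xi)}\,,\qquad y=q^{p-1}\,\xi^\gamma\Big[(1+\xi)^{q(A_1-\gamma)-1}(\gamma+A_1\xi)\Big]^{p-1}.
\]
Hence $y'\ge(\gamma/\xi-C_1)\,y$ for some $C_1>0$. Near zero we have $y/\xi\asymp\xi^{\gamma-1}\asymp F'$. At infinity we have $y\asymp\xi^{A_1(1+\delta)-(p-1)}$ and $F'\asymp\xi^{A_1-1}$. Since $A_1\delta>p-2$, it follows that
\begin{equation}\label{yF}
\Big(\frac\gamma\xi+1\Big)y\ge c\,F'\qquad\forall\xi>0\,.
\end{equation}

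Let $\Phi=\varepsilon r^{1+\alpha}$, with $\varepsilon=1/(2C_1+2)$. As $\alpha(p-1)>1$, the function $\Delta_p\Phi$ is locally bounded. For $r$ larger than some $r_0\ge1$,
\[
-\Delta_p\Phi=\frac{|\nabla\Phi|^p}\varepsilon-\frac{\alpha(p-1)}r\,|\nabla\Phi|^{p-1}\ge(C_1+1)\,|\nabla\Phi|^p\,.
\]
Given $H>0$, put $\xi=H-\Phi(x)$ and
\[
\mathcal D:=\Delta_p\big[F(\xi)^q\big]=y'(\xi)\,|\nabla\Phi|^p-y(\xi)\,\Delta_p\Phi\,.
\]
This identity holds weakly in all of $M$, because $y$ is locally absolutely continuous on $\mathbb{R}$. Note that $|\nabla\Phi|^p$ is a constant multiple of $\Phi^\beta$. By \eqref{yF}, on the set $\{\xi>0\}$ we get
\begin{equation}\label{D}
\mathcal D\ge c_1\Phi^\beta F'\quad\text{if } r\ge r_0\,,\qquad\mathcal D\ge-Cy\quad\text{if } r\le r_0\,,
\end{equation}
with constants independent of $H$.

\noindent$\bullet$ \emph{The barrier.} Fix $\vartheta\in(0,1)$ and $A'$ with $A_1/(1-\vartheta)<A'<A_2$, and let $c_2=c_1\vartheta^\beta$. Define
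\[
U(x,t)=H(t)^{-A_2}F\big(H(t)-\Phi(x)\big)\,,\qquad H'=c_2H^{\beta-A_2\delta}\,,\qquad H(0)=H_0\,.
\]
By \eqref{AB}, $H$ blows up at a finite time $T_0$. For $t<T_0$, the function $U^q$ is locally Lipschitz and $U_t$ is locally integrable. The inequality $U_t\le\Delta_pU^q$ amounts to
\begin{equation}\label{sub}
c_2H^\beta\Big(F'-\frac{A_2}HF\Big)\le\mathcal D\qquad\text{in }\{\xi>0\}\,.
\end{equation}
Take $H_0$ so large that $\varepsilon r_0^{1+\alpha}<\vartheta H_0$, and that $F'/F\le A'/H$ whenever $H\ge H_0$ and $\xi\ge(1-\vartheta)H$. We check \eqref{sub} in three regions.

Where $\Phi\ge\vartheta H$, it follows from \eqref{D} and the choice of $c_2$.

Where $\Phi\le\vartheta H$ and $r\ge r_0$, its left-hand side is negative, while $\mathcal D\ge0$.

Where $r\le r_0$, we have $\xi\asymp H$. The left-hand side is then at most $-cH^{A_1+\beta-1}$, while $\mathcal D\ge-CH^{A_1+A_1\delta-(p-1)}$. By \eqref{AB}, inequality \eqref{sub} holds after increasing $H_0$ once more.

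Thus $U$ is a lower barrier in $M\times[0,T']$ for every $T'<T_0$.

\noindent$\bullet$ \emph{Conclusion.} Let $B=\{\Phi<H_0\}$. If $u_0$ is bounded away from zero in $B$, then $u_0\ge\sigma U(\cdot,0)$ for some $\sigma>0$. Apply Lemma \ref{lem-comp} with a cut-off equal to $1$ on the support of the barrier. We obtain $u(x,t)\ge\sigma U(x,\sigma^\delta t)$ for $t<T:=\sigma^{-\delta}T_0$. The sets $\{U(t)>0\}$ exhaust $M$ as $t\uparrow T_0$, so $\R(T)=+\infty$.
\end{proof}

\section{The porous medium equation on arbitrary complete manifolds}\label{sec-pme}

In this section $p=2$ and $q>1$. Bounded solutions are then continuous in $M\times\mathbb{R}^+$ by the local theory \cite{DB}, so we can define
\[
\mathcal P(t)=\{x\in M:\ u(x,s)>0\ \text{ for some } s\in(0,t]\}\,.
\]
We compare this set with the positivity set of the solution to
\begin{equation}\label{ell}
-\Delta W+(W/\tau)^{1/q}=u_0\quad\text{in } M\,,\qquad\tau>0\,.
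\end{equation}
We work in the class $\mathcal X$ of nonnegative functions in $W^{1,2}(M)\cap L^\infty(M)$.

In this class, any weak subsolution $W_1$ of \eqref{ell} lies below any weak supersolution $W_2$. To see this, test the difference of the two inequalities with $(W_1-W_2)_+(1-r/R)_+$ and let $R\to+\infty$.

A solution is obtained as the increasing limit of the solutions of homogeneous Dirichlet problems on an exhaustion of $M$. These satisfy
\[
0\le W\le\tau\|u_0\|_\infty^q\,,\qquad\int(W/\tau)^{1/q}\le\m\,,\qquad\int|\nabla W|^2\le\int u_0W\,.
\]
Hence \eqref{ell} has exactly one solution $W_\tau\in\mathcal X$. It is continuous, and nondecreasing in $\tau$.

\begin{thm}\label{thm-pme}
Let $p=2$, and let $u$ be a solution of \eqref{eq} on any complete manifold. Then, for all $t>0$,
\[
\{W_{\tau_1}>0\}\subset\mathcal P(t)\subset\{W_{\tau_2}>0\}\qquad\text{if}\quad\tau_1=\Big(\frac{q-1}q\Big)^qt\quad\text{and}\quad\tau_2>(q-1)\,t\,.
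\]
\end{thm}

\begin{proof}
\noindent$\bullet$ \emph{First inclusion.} We average in time against a weight adapted to the nonlinearity, in the spirit of \cite{BP}. Let $q'=q/(q-1)$ and $h(s)=(1-s/t)^{q'}$, so that $-h'=(q'/t)\,h^{1/q}$. The function $\overline W=\int_0^tu^qh\,ds$ belongs to $\mathcal X$. By the equation and Jensen's inequality,
\[
\Delta\overline W+u_0=-\int_0^tu\,h'\,ds=\frac{q'}t\int_0^t(u^qh)^{1/q}\,ds\le q'\Big(\frac{\overline W}t\Big)^{1/q}=\Big(\frac{\overline W}{\tau_1}\Big)^{1/q}.
\]
So $\overline W\ge W_{\tau_1}$ by comparison. Since $\{\overline W>0\}=\mathcal P(t)$, the inclusion follows.

\noindent$\bullet$ \emph{Second inclusion.} Write $\tau=\tau_2$. For $s\in[0,t]$ let
\[
g(s)=\Big(1-\frac{(q-1)s}\tau\Big)^{-\frac1{q-1}},
\]
so that $g\ge1$ and $g'=g^q/\tau$. This is the time factor of the separable solutions that blow up. Set
\[
f(x,s)=\frac1{g(s)}\int_0^su(x,\sigma)^q\,d\sigma\,,\qquad\underline W(x)=\max_{s\in[0,t]}f(x,s)\,.
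\]
Since $\{\underline W>0\}=\mathcal P(t)$, it suffices to prove that $\underline W$ is a subsolution of \eqref{ell} in $\mathcal X$.

By \eqref{weak},
\begin{equation}\label{lapf}
\Delta f=\frac{u-u_0}g\ge\frac ug-u_0\,.
\end{equation}
In particular $f(\cdot,s)$ is bounded in $W^{2,k}_{\rm loc}(M)$ for every finite $k$, uniformly in $s$.

Suppose that $\underline W(x)>0$, and let $s$ be a maximum point of $f(x,\cdot)$. Then $s>0$ and $\partial_sf(x,s)\ge0$. This means that $u^q\ge g'f=g^q\,\underline W/\tau$, that is,
\begin{equation}\label{maxpt}
\frac{u(x,s)}{g(s)}\ge\Big(\frac{\underline W(x)}\tau\Big)^{1/q}.
\end{equation}

We now regularize the maximum. For $j\ge1$ let
\[
f_j(x)=\frac1j\log\Big(\frac1t\int_0^te^{jf(x,s)}\,ds\Big)\,,
\]
and let $\pi_{j,x}$ be the probability measure on $[0,t]$ with density proportional to $e^{jf(x,s)}$. Then $f_j\to\underline W$ pointwise. Moreover, $0\le f_j\le\int_0^tu^q\,ds$ and $|\nabla f_j|\le\int_0^t|\nabla u^q|\,ds$, so $\underline W\in\mathcal X$. By \eqref{lapf},
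\[
\Delta f_j=\int\Delta f\,d\pi_{j,x}+j\left(\int|\nabla f|^2\,d\pi_{j,x}-\Big|\int\nabla f\,d\pi_{j,x}\Big|^2\right)\ge\int\frac ug\,d\pi_{j,x}-u_0\,.
\]
As $j\to\infty$, the measures $\pi_{j,x}$ concentrate on the maximum points of $f(x,\cdot)$. By \eqref{maxpt} and the continuity of $u$,
\[
\liminf_{j\to\infty}\int\frac ug\,d\pi_{j,x}\ge\Big(\frac{\underline W(x)}\tau\Big)^{1/q},
\]
and this is trivially true where $\underline W(x)=0$. Fatou's lemma now gives $\Delta\underline W\ge(\underline W/\tau)^{1/q}-u_0$ in the sense of distributions.
\end{proof}

Recall that $M$ has the \emph{Feller property} if its heat semigroup preserves the continuous functions that vanish at infinity. Equivalently, outside a smooth bounded domain, the minimal positive solution of $\Delta h=h$ with boundary value $1$ tends to zero at infinity, see \cite{Az,PS}.

\begin{cor}\label{cor}
Let $p=2$ and let $u$ be a solution of \eqref{eq}. Let $T=\sup\{t:\R(t)<+\infty\}$, and let $\tau_*$ be the supremum of those $\tau$ for which $W_\tau$ has compact support. Then
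\[
\frac{\tau_*}{q-1}\le T\le\Big(\frac q{q-1}\Big)^q\tau_*\,.
\]
If $M$ does not have the Feller property, then $T<+\infty$ for every datum.
\end{cor}

\begin{proof}
The two inequalities follow at once from Theorem \ref{thm-pme}.

Let $G>0$ be the minimal nonnegative solution of $-\Delta G+G=u_0$. Young's inequality gives $(W/\tau)^{1/q}\le W+\tau^{-1/(q-1)}$. Hence $W_\tau+\tau^{-1/(q-1)}$ is a nonnegative supersolution of the equation for $G$, and so it dominates $G$. If $T=+\infty$, every $W_\tau$ has compact support, and therefore $G$ vanishes at infinity. A multiple of $G$ dominates the function $h$ above, so $M$ has the Feller property.
\end{proof}

\section{Comments and extensions}

\noindent$\bullet$ The proofs of Theorems \ref{thm-loc} and \ref{thm-rate} use the equation only through \eqref{weak} and the case $Z=0$ of \eqref{chain}. They apply unchanged to weighted manifolds. They also apply to any measurable flux satisfying $\langle\A(x,X),X\rangle\ge c|X|^p$ and $|\A(x,X)|\le C|X|^{p-1}$, with constants that then depend on $c$ and $C$. In Theorem \ref{thm-loc}, the total mass can be replaced by $\sup_{s\le t}\int_Bu(s)\,d\mu$.

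\noindent$\bullet$ Lemma \ref{lem-wait} explains the two branches of $\alpha_*$. Where $\mathrm{Ric}\gtrsim-k^2$, a barrier of width $L\ge1/k$ moves at a speed of order $kL^{2-p}$. For $p<2$ the slowest barrier is the narrowest one, whereas for $p>2$ it is the widest one.

\noindent$\bullet$ We do not claim that \eqref{law} has the exact order on every manifold: our lower bounds require \eqref{rfk} or \eqref{match}. For $p=2$, Theorem \ref{thm-pme} reduces the general case to an elliptic problem. Its proof integrates the equation in time, and so depends on the linearity of $\Delta$. We do not know whether a comparable reduction is possible when $p\ne2$.

\end{document}
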